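\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{ques}{Question}

\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}\DeclareMathOperator{\PU}{PU}
\newcommand{\Q}{\mathbb{Q}}\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}\newcommand{\C}{\mathbb{C}}
\newcommand{\CI}{\mathcal I}

\title{The Veech Dichotomy for Primitive Torsion Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A square-tiled surface is $k$-periodic if the $k$th power of every primitive element of $F_2$ has trivial monodromy.
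We show that for $k\le 6$, every such surface with virtually nilpotent monodromy group is ergodic in every irrational direction, and that this fails for each $k\ge 7$.
The case $k=4$ answers a question of Bou-Rabee and Hooper.
We also give a surface of exponential growth that is ergodic in every irrational direction.
\end{abstract}
\maketitle

\subsection*{Keywords}
Primitive elements, Infinite square-tiled surfaces, The Veech dichotomy

\section{Introduction}

Let $F_2=\langle a,b\rangle$ be the fundamental group of the once punctured square torus, and let $P_k$ be the subgroup generated by $k$th powers of primitive elements. A \emph{square-tiled surface} $S$ is a connected cover of this torus, possibly of infinite degree. The group $F_2$ permutes the squares of $S$, and the resulting permutation group $G=F_2/K$ is the \emph{monodromy group}. We call $S$ \emph{$k$-periodic} if $P_k\subset K$. In that case every nonsingular trajectory of rational slope closes up. We say that a $k$-periodic surface satisfies the \emph{Veech dichotomy} if its straight-line flow is ergodic, with respect to area, in every direction of irrational slope. Surfaces with finitely many squares always do \cite{Veech}.

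Bou-Rabee and Hooper \cite{BH} were led to the groups $F_2/P_k$ by the covers $U_k$ with these deck groups. They showed that $F_2/P_4$ is virtually two-step nilpotent of dimension five. For odd $k\ge5$ they built an infinite $k$-periodic surface $O_k$ with virtually abelian deck group. They closed with the following question.

\begin{ques}[{\cite[Question 4 and the paragraph after it]{BH}}]
\label{q:main}
\leavevmode
\begin{enumerate}[label=\emph{(\alph*)}]
\item Does $U_4$ satisfy the Veech dichotomy?
\item Do the surfaces $O_k$?
\end{enumerate}
\end{ques}

Using Hooper's work \cite{Hooper}, they obtained a set of ergodic directions on $U_4$ of Hausdorff dimension greater than $\frac12$. Most other results on infinite covers concern abelian deck groups. The infinite staircase is ergodic in every irrational direction \cite{CK,HHW}. Ergodicity in almost every direction is known for certain $\Z$-covers of lattice surfaces \cite{HW} and for certain $\Z^d$-covers with vanishing Lyapunov exponents \cite{FS}. Many other abelian covers are non-ergodic in almost every direction \cite{FU,FH}.

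We answer Question \ref{q:main} as part of a general alternative. Call a regular cover $S$ a \emph{lattice cover} if the stabilizer $\Gamma_K$ of $K$ has finite index in $\Aut(F_2)$. When $G$ is virtually nilpotent, its torsion-free nilpotent subgroups of finite index share a rational Mal'cev Lie algebra $\mathfrak g$, on which $\Gamma_K$ acts.

\begin{thm}
\label{thm:alternative}
Let $S$ be a $k$-periodic lattice cover with virtually nilpotent deck group.
\begin{enumerate}[label=\emph{(\alph*)}]
\item If a finite index subgroup of $\Gamma_K$ acts unipotently on $\mathfrak g$, then $S$ satisfies the Veech dichotomy.
\item Otherwise, for almost every direction, there are two squares of $S$ that no trajectory in that direction joins. In particular, almost every direction is non-ergodic.
\end{enumerate}
\end{thm}

For small $k$, neither regularity nor the lattice hypothesis is needed, and we find the exact threshold.

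\begin{thm}
\label{thm:threshold}
The Veech dichotomy holds for all $k$-periodic square-tiled surfaces with virtually nilpotent monodromy group if and only if $k\le6$.
\end{thm}

The dichotomy is not confined to polynomial growth.

\begin{thm}
\label{thm:lamp}
There is a $5$-periodic square-tiled surface of exponential growth that satisfies the Veech dichotomy. It is a regular cover of a finite square-tiled surface, with deck group the wreath product $(\Z/2)\wr D_\infty$, where $D_\infty$ is the infinite dihedral group.
\end{thm}

The table records what we obtain for particular surfaces.

\begin{center}
\begin{tabular}{lll}
\toprule
Surface & Monodromy group & Ergodic directions\\
\midrule
$U_4$ & Virtually two-step nilpotent. & All irrational directions.\\
$O_5$ & Virtually abelian. & All irrational directions.\\
$O_k$, $k\ge7$ prime & Virtually abelian. & A set of measure zero.\\
$O_9$, $O_{15}$, $O_{25}$ & Virtually abelian. & A set of measure zero.\\
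\bottomrule
\end{tabular}
\end{center}

\noindent
Thus the answer to Question \ref{q:main}\,(a) is yes, while the answer to (b) depends on $k$. We do not determine which case of Theorem \ref{thm:alternative} holds for $O_k$ for the remaining composite $k$.

Our positive results use the method of essential values \cite{Schmidt}. The induction through the center is modeled on the Choquet--Deny theorem for nilpotent groups \cite{DM61}, and Theorem \ref{thm:lamp} on the triviality of the Poisson boundary of a lamplighter over a recurrent base \cite{KV}. Periodicity supplies an estimate that is independent of the partial quotients of the slope (Lemma \ref{lem:returns}), and this is why no direction is lost. Our negative results use stable vectors of the Kontsevich--Zorich cocycle, an idea taken from Fr\k{a}czek and Ulcigrai \cite{FU}.

\subsection*{Outline of article}

In \S\ref{sect:renorm}, we describe the primitive words read along a trajectory and give a criterion for an invariant function to agree on two squares.

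In \S\ref{sect:alternative}, we prove Theorem \ref{thm:alternative}.

In \S\ref{sect:cases}, we treat the cases $k\le6$, even $k\ge8$ and odd $k\ge7$. This proves Theorem \ref{thm:threshold} and the entries of the table.

In \S\ref{sect:five}, we study $k=5$ further and prove Theorem \ref{thm:lamp}.

Appendix \ref{appendix} returns to the algebraic questions of \cite{BH}. It observes that their residually finite versions have negative answers in every rank, for a suitable exponent.

\section{Primitive words along a trajectory}
\label{sect:renorm}

\subsection{The skew product}

Let $\Omega$ be the set of squares of $S$. It is a transitive right $F_2$-set, where $\omega a$ is the right neighbor of $\omega$ and $\omega b$ is the upper neighbor. Deck transformations act on the left.

The hypotheses of our theorems are preserved by the symmetries of the square. So it suffices to consider directions $(1,\xi)$ with
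$$\xi=[0;d_0,d_1,d_2,\ldots]\in(0,1)\smallsetminus\Q.$$
Put $\alpha=\xi/(1+\xi)$ and let $Tx=x+\alpha$ on $\R/\Z=[0,1)$. Define $\ell(x)=a$ on $[0,1-\alpha)$ and $\ell(x)=b$ on $[1-\alpha,1)$. The first return map of the flow to the antidiagonals of the squares is
$$T_S(x,\omega)=\big(Tx,\;\omega\,\ell(x)\big).$$
The flow is ergodic if and only if $T_S$ is. The word $\ell(x)\ell(Tx)\ell(T^2x)\cdots$ is the \emph{itinerary} of $x$.

\subsection{Renormalization}

We recall the classical description of itineraries; see \cite[Chapter 2]{Lothaire}. Define
$$u_{-1}=b,\qquad u_0=a,\qquad u_{n+1}=u_n^{d_n}u_{n-1},$$
and let $q_n$ be the length of $u_n$. Let $\sigma_d$ be the automorphism $a\mapsto a^db$, $b\mapsto a$, and put $\phi_n=\sigma_{d_0}\circ\cdots\circ\sigma_{d_{n-1}}$. Then $\phi_n(a)=u_n$ and $\phi_n(b)=u_{n-1}$. In particular, each $u_n$ is primitive.

\begin{lemma}
\label{lem:intervals}
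There are intervals $[0,1)=I_0\supset I_1\supset\cdots$, with lengths tending to zero, such that the following hold up to endpoints. Here $R_n$ is the first return map of $T$ to $I_n$.
\begin{enumerate}
\item The word read during a return to $I_n$ is $u_n$ or $u_{n-1}$.
\item For a point of $I_{n+1}$, each of the first $d_n$ returns to $I_n$ reads $u_n$.
\item The sets $R_n^i(I_{n+1})$ with $0\le i\le d_n$ cover $I_n$ with multiplicity at most two.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $d=d_0$ and $I_1=[0,1-d\alpha)$. Since $d+1<1/\alpha<d+2$, the length of $I_1$ lies between $\alpha$ and $2\alpha$. This gives (2) and (3) for $n=0$. The map $R_1$ exchanges two intervals. One has length $\alpha$ and reads $a^db=u_1$. The other has length $1-(d+1)\alpha$ and reads $a=u_0$. The ratio of the second length to the first is $[0;d_1,d_2,\ldots]$. After rescaling and reflecting $I_1$, we can therefore repeat the construction.
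\end{proof}

By induction, the words $u_nu_{n-1}$ and $u_{n-1}u_n$ agree except in their last two letters. Let $c_n$ be the word obtained from either by deleting these two letters. Then $c_{n+1}=u_n^{d_n}c_n$, and $c_n$ has length at least $q_n-1$. Also $c_n$ is a prefix of both $u_nc_n$ and $u_{n-1}c_n$. By (1), \emph{the itinerary of every point of $I_n$ begins with $c_n$.}

From now on $S$ is $k$-periodic. We regard words as elements of $F_2/P_k$, or of its quotients. For $n,m\ge0$ define
$$V_{n,m}=\big\{u_{n+m-1}^{i_{n+m-1}}\cdots u_{n+1}^{i_{n+1}}u_n^{i_n}:\ 0\le i_j\le d_j\big\}
\quad\text{and}\quad D_{n,m}=V_{n,m}^{-1}V_{n,m}.$$
These sets increase with $m$. Observe that $D_{n,m}$ is the image under $\phi_n$ of the set $D_{0,m}$ belonging to the shifted sequence $(d_n,d_{n+1},\ldots)$.

\begin{lemma}
\label{lem:subwords}
Every finite subword of an itinerary lies in $D_{0,m}$ for some $m$.
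\end{lemma}
\begin{proof}
A prefix of $c_{m+1}$ has the form $u_m^ip$, with $0\le i\le d_m$ and $p$ a prefix of $c_m$. So by induction every prefix of $c_m$ lies in $V_{0,m}$, and every subword of $c_m$ lies in $D_{0,m}$. The set of points whose itinerary begins with the given subword contains an interval, and every $T$-orbit enters this interval within a bounded time. Hence the subword occurs in $c_m$ for large $m$.
\end{proof}

\subsection{Comparing two squares}

We write $|E|$ for the Lebesgue measure of $E$. The constant in the next lemma does not depend on $\xi$ or $n$.

\begin{lemma}
\label{lem:returns}
Let $y,y'\in V_{n,m}$, and let $E\subset I_n$ satisfy $|E|<\frac12(4k)^{-m}|I_n|$. Then there are a point $x_0$ and times $s,s'\ge0$ such that $T^sx_0$ and $T^{s'}x_0$ lie in $I_n\smallsetminus E$, and the prefixes of lengths $s$ and $s'$ of the itinerary of $x_0$ equal $y$ and $y'$ in $F_2/P_k$.
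\end{lemma}
\begin{proof}
There are $L=\prod_{j=n}^{n+m-1}(d_j+1)$ tuples $\mathbf i=(i_j)$ in the definition of $V_{n,m}$. Put $s(\mathbf i)=\sum i_jq_j$. By Lemma \ref{lem:intervals}\,(2), the map $T^{s(\mathbf i)}$ carries $I_{n+m}$ into $I_n$ and reads the word indexed by $\mathbf i$. By (3), the images cover $I_n$ with multiplicity at most $2^m$. Thus
$$|I_n|\le L\,|I_{n+m}|\quad\text{and}\quad\sum_{\mathbf i}\big|E\cap T^{s(\mathbf i)}I_{n+m}\big|\le2^m|E|.$$

Because $u_j^k\in P_k$, the element indexed by $\mathbf i$ depends only on $\mathbf i$ modulo $k$. A residue class that meets $\{0,\ldots,d\}$ meets it in at least $(d+1)/2k$ points. So at least $(2k)^{-m}L$ tuples give $y$, and one of them satisfies
$$\big|E\cap T^{s(\mathbf i)}I_{n+m}\big|\le(4k)^m|E|/L<\tfrac12|I_{n+m}|.$$
Choose $\mathbf i'$ for $y'$ in the same way. Some $x_0\in I_{n+m}$ is sent outside $E$ by both $T^{s(\mathbf i)}$ and $T^{s(\mathbf i')}$.
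\end{proof}

For $x\in[0,1)$, let $j_n(x)$ be the least $j\ge0$ with $T^{-j}x\in I_n$. Then $j_n(x)<q_n$. Let $p_n(x)$ be the prefix of $c_n$ of length $j_n(x)$. It is the word read by the orbit of $x$ since its last visit to $I_n$.

\begin{prop}
\label{prop:criterion}
Let $f:[0,1)\times\Omega\to\{0,1\}$ be measurable and $T_S$-invariant. For almost every $x$, the following holds for all $m$ and all $\omega,\omega'\in\Omega$. If
$$\omega'\in\omega\,p_n(x)^{-1}D_{n,m}\,p_n(x)\quad\text{for infinitely many }n,$$
then $f(x,\omega)=f(x,\omega')$.
\end{prop}
\begin{proof}
Let $x$ be a Lebesgue point of each of the countably many functions $f(\cdot,\omega)$. Write $j=j_n(x)$ and $p=p_n(x)$. Define
$$E=\big\{x'\in I_n:\ f(T^jx',\omega)\ne f(x,\omega)\ \text{ or }\ f(T^jx',\omega')\ne f(x,\omega')\big\}.$$
The set $T^jI_n$ is an arc containing $x$, so $|E|/|I_n|\to0$ as $n\to\infty$.

Choose a large $n$ for which $\omega'=\omega p^{-1}y^{-1}y'p$ with $y,y'\in V_{n,m}$, and apply Lemma \ref{lem:returns}. Every point of $I_n$ has itinerary beginning with $p$. So the $T_S$-orbit of $(x_0,\omega p^{-1}y^{-1})$ contains both
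$$(T^{s+j}x_0,\omega)\quad\text{and}\quad(T^{s'+j}x_0,\omega').$$
The values of $f$ at these two points are equal by invariance. They are $f(x,\omega)$ and $f(x,\omega')$ by the definition of $E$.
\end{proof}

\section{Virtually nilpotent covers}
\label{sect:alternative}

For a quotient $G$ of $F_2/P_k$, let $S_G$ denote the regular cover with $\Omega=G$. We will use the fact that ergodicity in a given direction passes from a surface to any surface that it covers.

\subsection{The unipotent case}

To use Proposition \ref{prop:criterion}, we must find useful elements in the sets $D_{n,m}$. Ergodicity of a smaller cover provides them.

\begin{lemma}
\label{lem:generation}
Let $Z$ be a normal subgroup of $G$. If $S_{G/Z}$ is ergodic in the direction $(1,\xi)$, then $Z\cap\bigcup_mD_{0,m}$ generates $Z$ as a normal subgroup of $G$.
\end{lemma}
\begin{proof}
Let $Z'\subset Z$ be the normal subgroup generated by this set. By ergodicity, some two-sided orbit of the skew product traces a path that crosses every edge of the Cayley graph of $G/Z$. Lift this path to the Cayley graph of $G/Z'$.

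The word read between two visits to the same vertex of $G/Z$ lies in $Z$, and so lies in $Z'$ by Lemma \ref{lem:subwords}. Therefore the lift visits exactly one vertex above each vertex of $G/Z$. This defines a section $G/Z\to G/Z'$. Since every edge is crossed, the section commutes with right multiplication by $a$ and by $b$. It is therefore onto, and $Z'=Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alternative}\,(a)]
We may replace $K$ by the intersection of its finitely many images under $\Aut(F_2)$. The new deck group embeds in a finite product of copies of $G$. So it is virtually nilpotent, and its Lie algebra embeds in a sum of copies of $\mathfrak g$, on each of which a finite index subgroup of $\Aut(F_2)$ acts unipotently. Thus we may assume that $K$ is characteristic.

We induct on $\dim\mathfrak g$. If $G$ is finite, we apply Veech's theorem \cite{Veech}. Otherwise, let $N$ be a characteristic torsion-free nilpotent subgroup of finite index in $G$. Let $Z$ consist of the central elements of $N$ with finite $\Aut(F_2)$-orbit. By Kolchin's theorem, a unipotent group fixes a nonzero vector in the center of $\mathfrak g$. Hence $Z$ is a nontrivial free abelian group of finite rank. It is $\Aut(F_2)$-invariant, and in particular normal in $G$. By induction, $S_{G/Z}$ is ergodic in \emph{every} irrational direction.

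We claim that there are an integer $m$ and a finite $\Aut(F_2)$-invariant set $Y\subset Z$ such that
\begin{equation}
\label{eq:uniform}
Y\cap D_{n,m}\ \text{ normally generates }Z,\quad\text{for all $n$ and all $\xi$.}
\end{equation}
First consider the sequences $(d_j)$ with all terms in $\{1,\ldots,k\}$. For each of these, Lemma \ref{lem:generation} and finite generation of $Z$ give an $m$ such that $Z\cap D_{0,m}$ normally generates $Z$. This condition depends only on $d_0,\ldots,d_{m-1}$. By compactness, a single $m$ works for all these sequences. Only finitely many sets $Z\cap D_{0,m}$ arise, and we let $Y$ be the union of their $\Aut(F_2)$-orbits. It is finite by the definition of $Z$.

Given an arbitrary sequence, replace each $d_j$ by its representative modulo $k$ in $\{1,\ldots,k\}$. This does not change the elements $u_j\in F_2/P_k$, and it can only shrink $D_{0,m}$. So \eqref{eq:uniform} holds for $n=0$. Applying this to the shifted sequence and then applying $\phi_n$ proves the claim.

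Now fix $\xi$, and let $f$ be the indicator function of an invariant set. Define the subgroups
$$H(x)=\{z\in Z:\ f(x,gz)=f(x,g)\text{ for all }g\in G\}.$$
By \eqref{eq:uniform}, each of the sets $Y\cap p_n(x)^{-1}D_{n,m}\,p_n(x)$ normally generates $Z$. Since $Y$ is finite, one such set occurs for infinitely many $n$. Proposition \ref{prop:criterion} places that set inside $H(x)$. So $H(x)$ normally generates $Z$ for almost every $x$.

Invariance of $f$ gives $H(Tx)=\ell(x)^{-1}H(x)\ell(x)$. As $Z$ is abelian, the formula
$$(x,gZ)\mapsto gH(x)g^{-1}$$
defines a countably valued function that is invariant under the skew product for $S_{G/Z}$. It is therefore almost everywhere constant. Thus $H(x)$ is normal in $G$, and $H(x)=Z$, for almost every $x$. So $f$ descends to $S_{G/Z}$ and is almost everywhere constant.
\end{proof}

\subsection{The action on cohomology}

Let $M\subset F_2$ be characteristic of finite index. Let $X$ be the closed surface obtained by filling the punctures of the associated cover. Then $H^1(X,\R)$ is the subspace of $\Hom(M,\R)$ consisting of the classes that vanish on loops around the punctures. Up to finite index, the action of $\Aut(F_2)$ on $H^1(X,\R)$ is the monodromy of an algebraic family of curves over a finite cover of the modular curve. We use two known facts about this family.

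\begin{enumerate}[label=(H\arabic*)]
\item The Zariski closure of the monodromy group has semisimple identity component, and the isotypic components of the monodromy representation are subvariations of Hodge structure; see \cite[\S4.2]{Deligne} and \cite[1.13]{Deligne87}.
\item If all Kontsevich--Zorich exponents of a real subvariation vanish, then its Hodge norm is flat, and so its monodromy is bounded. This follows from the Kontsevich--Forni formula for invariant subbundles \cite[\S\S2--3]{FMZ}, which expresses the sum of the nonnegative exponents as the integral of the squared norm of the second fundamental form.
\end{enumerate}

\begin{prop}
\label{prop:hodge}
Let $\Gamma\subset\Aut(F_2)$ have finite index, and let $W\subset\Hom(M,\R)$ be a $\Gamma$-invariant subspace defined over $\Q$. Put $W_0=W\cap H^1(X,\R)$. The following are equivalent:
\begin{enumerate}
\item The image of $\Gamma$ in $\GL(W)$ is virtually unipotent.
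\item The image of $\Gamma$ in $\GL(W)$ is virtually solvable.
\item The image of $\Gamma$ in $\GL(W_0)$ is finite.
\end{enumerate}
If they fail, then for almost every $\xi$ there is a nonzero $\psi\in W_0$ with $\sum_n\|\psi\circ\phi_n\|<\infty$.
\end{prop}
\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by (H1). The space $W/W_0$ embeds in the space of functions on the finite set of punctures, where $\Gamma$ acts by signed permutations. So (3) implies (1).

Suppose that all exponents on $W_0$ vanish. Then they vanish on each isotypic component that meets $W_0$ nontrivially. By (H1) and (H2), the action on $W_0$ is bounded. It preserves a lattice, so (3) holds.

Hence if (3) fails, some exponent on $W_0$ is nonzero. The exponents on $W_0$ sum to zero because $\Gamma$ acts with determinant $\pm1$, so one of them is negative. By the Oseledets theorem, along almost every geodesic ray some nonzero $\psi\in W_0$ has Hodge norm $O(e^{-\lambda t})$, with $\lambda>0$. Hodge norms at bounded Teichm\"uller distance are comparable, so this property depends only on the endpoint of the ray. It therefore holds, for almost every $\xi$, along the ray that starts at the square torus and contracts the direction $(1,\xi)$.

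The homology class of $u_n$ in $\Z^2$ has component $O(q_n)$ in the direction $(1,\xi)$ and component $O(1/q_{n+1})$ perpendicular to it. So at time $t=\log q_n$, the basis $(u_n,u_{n-1})$ has bounded length. The torus at that time is thus a bounded distance from the torus in which this basis is orthonormal. Over the latter torus, the Hodge norm of $\psi$ equals the Hodge norm of $\psi\circ\phi_n$ over the square torus. We conclude that $\|\psi\circ\phi_n\|=O(q_n^{-\lambda})$. This is summable because $q_n$ grows at least exponentially.
\end{proof}

\subsection{The remaining case}

\begin{proof}[Proof of Theorem \ref{thm:alternative}\,(b)]
Let $N\subset G$ be characteristic, torsion-free nilpotent and of finite index. Choose a characteristic finite index subgroup $M\subset F_2$ that contains $P_k$ and maps into $N$. Then $W=\Hom(N,\R)$ embeds in $\Hom(M,\R)$. An automorphism of a nilpotent Lie algebra is unipotent exactly when it is unipotent on the abelianization. So $\Gamma_K$ is not virtually unipotent on $W$. Take $\xi$ and $\psi$ as in Proposition \ref{prop:hodge}.

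We compute in $F_2/P_k$, where $\sigma_d$ depends only on $d$ modulo $k$. Let $\mathcal R$ be a transversal for $M$ containing $1$. An element $y\in V_{0,m}$ can be written as $y=y_0$, where
$$y_m=1\quad\text{and}\quad y_n=y_{n+1}\,\phi_n(a^{i_n})\quad\text{with }0\le i_n<k.$$
Write $y_n=h_n\phi_n(r_n)$ with $h_n\in M/P_k$ and $r_n\in\mathcal R$. Then $h_m=1$, and
$$h_{n+1}^{-1}h_n=\phi_n\big(\sigma_{d_n}(r_{n+1})\,a^{i_n}\,r_n^{-1}\big).$$
The argument of $\phi_n$ here lies in a fixed finite subset of $M/P_k$. Hence $|\psi(h_0)|$ is at most a constant multiple of $\sum_n\|\psi\circ\phi_n\|$. We have shown that every element of $\bigcup_mV_{0,m}$ has the form $hr$, with $h\in M/P_k$, $r\in\mathcal R$ and $|\psi(h)|\le C$.

Suppose that a trajectory joins the squares $1$ and $w$ of $S$, where $w\in N$. By Lemma \ref{lem:subwords}, we have $w=(hr)^{-1}h'r'$ in $G$, for two such elements $hr$ and $h'r'$. Then $rwr^{-1}=h^{-1}h'\cdot r'r^{-1}$, and the last factor lies in a finite subset of $N$. So there is a constant $C'$, independent of $w$, such that
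$$\min_{r\in\mathcal R}|\psi(rwr^{-1})|\le C'.$$
The maps $w\mapsto\psi(rwr^{-1})$ are finitely many nonzero homomorphisms $N\to\R$. Some element of $N$ lies in none of their kernels, and a large power of it violates this inequality.
\end{proof}

\section{The threshold between six and seven}
\label{sect:cases}

\subsection{Case \texorpdfstring{$k\le6$}{k at most 6}}

Let $S$ be $k$-periodic with virtually nilpotent monodromy group $F_2/K$. Choose a characteristic finite index subgroup $M\supset P_k$ such that some term $\gamma_c(M)$ of its lower central series lies in $K$, with $c\ge2$. The characteristic subgroup $\gamma_c(M)P_k$ defines a lattice cover that covers $S$. By Theorem \ref{thm:alternative}\,(a), it suffices to show that $\Aut(F_2)$ is virtually unipotent on $W=\Hom(M/P_k,\R)$.

The $k$th power of the automorphism $a\mapsto a$, $b\mapsto ab$ acts trivially on $F_2/P_k$. So the image of $\SL(2,\Z)$ in $\Out(F_2/P_k)$ is, modulo a central subgroup of order at most two, a quotient of the $(2,3,k)$ triangle group; see \cite[\S2.2]{BH}. This triangle group is finite for $k\le5$ and virtually abelian for $k=6$. Inner automorphisms act on $W$ through the finite group $F_2/M$. Therefore the image of $\Aut(F_2)$ in $\GL(W)$ is virtually solvable, and Proposition \ref{prop:hodge} shows that it is virtually unipotent.

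This proves the ``if'' direction of Theorem \ref{thm:threshold}. It applies to $O_5$, and also to $U_4$, since $F_2/P_4$ is virtually nilpotent \cite[Proposition 4.1]{BH}.

\subsection{A source of non-ergodic examples}

Let $\Lambda\supset P_k$ be a characteristic finite index subgroup of $F_2$, and let $\rho:\Lambda\to\GL(n,\C)$ have finite image. Cocycles for $\rho$ correspond to affine representations with linear part $\rho$.

\begin{lemma}
\label{lem:examples}
Let $\CI\subset H^1(\Lambda,\rho)$ be a subspace whose affine representations kill $P_k$ and send loops around punctures to elements of finite order. Suppose that a group of automorphisms of $F_2$ fixes $\rho$, preserves $\CI$, and has infinite image in $\GL(\CI)$. Then some $k$-periodic lattice cover with virtually abelian deck group is non-ergodic in almost every direction.
\end{lemma}
\begin{proof}
Let $M$ be the largest characteristic subgroup of $F_2$ contained in $\ker\rho$. Let $K$ be the largest characteristic subgroup killed by all the given affine representations. Then $[M,M]P_k\subset K\subset M$. Put $W=\Hom(M/K,\R)$.

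Restriction $H^1(\Lambda,\rho)\to\Hom(M,\C^n)$ is injective because $M$ has finite index. By hypothesis it sends $\CI$ into $W_0\otimes\C^n$. So the action on $W_0$ is infinite. Proposition \ref{prop:hodge} and Theorem \ref{thm:alternative}\,(b) now apply to the cover defined by $K$.
\end{proof}

\subsection{Even \texorpdfstring{$k\ge8$}{k at least 8}}

The group $\Lambda=P_2$ is the fundamental group of $\R^2/2\Z^2$ punctured at the integer points. The quotient of this surface by $\pm1$ is a four times punctured sphere $\Pi$, and $\Lambda$ has index two in $\pi_1(\Pi)$. Put $t=-e^{2\pi i/k}$. Define a character $\rho$ of $\pi_1(\Pi)$ by sending the loop around the origin to $t^{-3}$ and the loops around the other three punctures to $t$. Let $\CI=H^1(\pi_1(\Pi),\rho)$, a two dimensional space that embeds in $H^1(\Lambda,\rho)$.

An affine map of $\C$ whose linear part is a nontrivial root of unity has the same order as that root. Since $t$ and $t^{-3}$ are nontrivial, loops around punctures are sent to elements of finite order. The square of a primitive element projects to a simple curve in $\Pi$ that separates the punctures into pairs. Its linear part is $t^{\pm2}$, which has order $k/2$. So all the affine representations kill $P_k$.

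The linear action of $\PSL(2,\Z)$ on $\Pi$ fixes the origin and braids the other three punctures. The induced projective action on $\CI$ is the reduced Burau representation, in which a half twist has eigenvalue ratio $(-t)^{\pm1}$; see \cite{McMullen}. So the image contains an element of order $k\ge8$. A finite subgroup of $\PGL(2,\C)$ with such an element is cyclic or dihedral. But a cyclic or dihedral quotient of $\PSL(2,\Z)=\Z/2*\Z/3$ has order at most six. Hence the image is infinite, and Lemma \ref{lem:examples} applies.

\subsection{Odd \texorpdfstring{$k\ge7$}{k at least 7}}

We recall the construction of $O_k$ from \cite[\S3.5]{BH}. Let $\zeta=e^{2\pi i/k}$, and let $\rho$ be the representation of $F_2$ on functions $v:\Z/k\to\C$ in which $a$ and $b$ act by
$$(Av)(l)=\zeta^lv(l)\quad\text{and}\quad(Bv)(l)=v(l+1).$$
Let $e_j$ be the class of the cocycle $a\mapsto0$, $b\mapsto\delta_j-\delta_{-1-j}$, and let $\CI$ be the space with basis $e_1,\ldots,e_{(k-3)/2}$. It is shown in \cite{BH} that the affine representations in $\CI$ kill $P_k$, and that their common kernel is characteristic. This kernel defines $O_k$. The commutator of $a$ and $b$ has nontrivial scalar linear part, so its image has finite order.

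Consider the automorphisms $\psi_1:(a,b)\mapsto(b,a^{-1})$ and $\psi_2:(a,b)\mapsto(a,ab)$. They carry $\rho$ to equivalent representations, with intertwiners
$$(M_1v)(l)=\sum_h\zeta^{lh}v(h)\quad\text{and}\quad(M_2v)(l)=\zeta^{-l(l-1)/2}v(l).$$
By \cite[\S3.5]{BH}, the operators $N_i:c\mapsto M_i\circ c\circ\psi_i^{-1}$ preserve $\CI$, and $N_1^2=k$ on $\CI$. They generate a projective representation of $\SL(2,\Z)$. The automorphisms fixing $\rho$ have finite index in $\Aut(F_2)$. So by Lemma \ref{lem:examples} and its proof, $O_k$ is non-ergodic in almost every direction whenever this projective representation has infinite image.

\begin{prop}
\label{prop:odd}
If $k\ge7$ is prime, or $k\in\{9,15,25\}$, then $N_1$ and $N_2$ generate an infinite subgroup of $\PGL(\CI)$.
\end{prop}
\begin{proof}
Directly from the definition, $N_2e_j=\zeta^{-j(j+1)/2}e_j$.

To compute $N_1$, let $y_j$ be the indicator function of $\{-j,\ldots,j\}$. Then $\delta_j-\delta_{-1-j}=(1-B)y_j$, so $e_j$ is also represented by $a\mapsto-(1-A)y_j$, $b\mapsto0$. In particular, $e_0=0$. Since $M_1A=BM_1$, the class $N_1e_j$ is represented by $a\mapsto0$, $b\mapsto-(1-B)M_1y_j$. Write $\zeta=e^{2i\theta}$ and $n=2j+1$. The function $M_1y_j$ is even, and its value at $l\ne0$ is $\sin(nl\theta)/\sin(l\theta)$. Therefore
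$$(N_1)_{l,j}=\frac{\sin(n(l+1)\theta)}{\sin((l+1)\theta)}-\frac{\sin(nl\theta)}{\sin(l\theta)}.$$
This gives $(N_1)_{j,1}=-4\sin(n\theta)\sin\theta$, and
\begin{equation}
\label{eq:product}
(N_1)_{1,j}\,(N_1)_{j,1}=4\sin^2(n\theta)\left(1-\frac{\cos(n\theta)}{\cos\theta}\right).
\end{equation}

Suppose that the projective group is finite. The matrices have entries in $\Q(\zeta)$, and finiteness is preserved by Galois conjugation. So we may take $\theta=\frac\pi2-\frac\pi{2k}$. The operators $N_1/\sqrt k$ and $N_2$ have finite order, so their determinants are roots of unity and they generate a finite linear group. With respect to an invariant inner product, $N_1$ is self-adjoint and $N_2$ is unitary. If $e_1$ and $e_j$ belong to simple eigenvalues of $N_2$, then each is orthogonal to all other basis vectors. In that case the left side of \eqref{eq:product} is nonnegative.

Take $j=4$ if $k=25$, and $j=2$ otherwise. The eigenvalues at $e_1$ and $e_j$ are simple. Indeed, for prime $k$ the residues $l(l+1)$ with $1\le l\le\frac{k-3}2$ are distinct, and for $k=9$, $15$ and $25$ they are
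$$(2,6,3),\qquad(2,6,12,5,0,12),\qquad(2,6,12,20,5,17,6,22,15,10,7).$$
On the other hand, $n\equiv1\pmod4$ and $1<n<k$. So
$$\cos(n\theta)=\sin\tfrac{n\pi}{2k}>\sin\tfrac\pi{2k}=\cos\theta>0\quad\text{and}\quad\sin(n\theta)\ne0.$$
The right side of \eqref{eq:product} is negative, a contradiction.
\end{proof}

Every odd $k\ge7$ is divisible by one of the numbers in Proposition \ref{prop:odd}, and a $d$-periodic surface is $k$-periodic whenever $d$ divides $k$. This completes the proof of Theorem \ref{thm:threshold}.

\section{Exponential growth when \texorpdfstring{$k=5$}{k=5}}
\label{sect:five}

When $k=5$, the sets $V_{n,m}$ exhaust the group, uniformly in $n$.

\begin{lemma}
\label{lem:five}
The pairs $(u_n,u_{n-1})$ take finitely many values in $F_2/P_5$. For each $z\in F_2/P_5$, there is an $m$ such that $z\in V_{n,m}\subset D_{n,m}$ for all $n$.
\end{lemma}
\begin{proof}
Let $\iota$ be the automorphism exchanging $a$ and $b$, so that $\sigma_d=\psi_2^d\circ\iota$. The automorphisms $\psi_2$ and $\iota\psi_2^{-1}\iota$ satisfy the braid relation, and their fifth powers act trivially on $F_2/P_5$. The three strand braid group modulo fifth powers of its generators is finite \cite{Coxeter}. So $\psi_2$ and $\iota$ generate a finite group of automorphisms of $F_2/P_5$. This group contains every $\phi_n$, which proves the first statement.

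Each pair $(u_n,u_{n-1})$ generates $F_2/P_5$ and consists of torsion elements. So there is an $L$ such that $z$ is a positive word of length at most $L$ in each of these pairs. If $m$ is large, then for every $n$ some pair occurs $L$ times among
$$(u_{n+1},u_n),\ (u_{n+3},u_{n+2}),\ \ldots$$
with all indices below $n+m$. Choosing exponents equal to $0$ or $1$ spells $z$.
\end{proof}

\begin{prop}
\label{prop:dihedral}
Let $S$ be a $5$-periodic regular cover of a finite square-tiled surface. Suppose that its deck group has an abelian normal subgroup $A$ with quotient $D_\infty$. Then $S$ satisfies the Veech dichotomy.
\end{prop}
\begin{proof}
The surface $\bar S=A\backslash S$ has virtually abelian monodromy group, so it is ergodic in the direction $(1,\xi)$ by Theorem \ref{thm:threshold}. The adjacency graph of its squares has two ends, and some deck transformation exchanges them.

For a square $\bar\omega$ of $\bar S$, consider the sequence of squares $\bar\omega\,p_n(x)^{-1}$. We have $p_{n+1}(x)=u_n^ip_n(x)$ for some $i$. So by Lemma \ref{lem:five}, the sequence moves by bounded steps. It therefore either visits some square infinitely often or converges to one of the two ends.

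For almost every $x$, we have $p_n(Tx)=p_n(x)\ell(x)$ for all large $n$. Thus the set of $(x,\bar\omega)$ whose sequence converges to a given end is $T_{\bar S}$-invariant, and so is null or conull. The two sets of this kind are disjoint and are exchanged by a deck transformation. Hence both are null.

Now let $f$ be the indicator function of a $T_S$-invariant set. Fix $\lambda\in A$, a square $\omega$ of $S$, and a typical $x$. By the above, there is a square $\omega_0$ such that for infinitely many $n$ we have $\omega\,p_n(x)^{-1}=\mu_n\omega_0$ with $\mu_n\in A$. Choose $z\in F_2/P_5$ with $\omega_0z=\lambda\omega_0$. Since $A$ is abelian,
$$\omega\,p_n(x)^{-1}z\,p_n(x)=\mu_n\lambda\,\omega_0\,p_n(x)=\lambda\omega$$
for these $n$. Lemma \ref{lem:five} and Proposition \ref{prop:criterion} give $f(x,\lambda\omega)=f(x,\omega)$. So $f$ descends to $\bar S$ and is almost everywhere constant.
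\end{proof}

It remains to see that such covers exist. This follows by combining known results.

\begin{lemma}
\label{lem:large}
Every finitely generated group is a quotient of a finite index subgroup of $F_2/P_5$.
\end{lemma}
\begin{proof}
By Dlugie \cite{Dlugie}, the group $F_2/P_5$ has finite index in the four strand braid group modulo fifth powers of its generators. The Burau representation maps the latter group onto the Deligne--Mostow lattice in $\PU(2,1)$ with weights $\frac1{10}(3,3,3,3,8)$. This lattice and the one with weights $\frac15(2,2,2,2,2)$ are both arithmetic. Each is defined by a Hermitian form in three variables over $\Q(e^{2\pi i/5})$ that is indefinite at exactly one place \cite{DM,Mostow,McMullen}. In an odd number of variables, two such forms are equivalent up to scaling and Galois conjugation, by Landherr's classification \cite{Landherr}. So the two lattices are commensurable.

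The second lattice is the pure mapping class group of the five times punctured sphere modulo fifth powers of Dehn twists \cite{DM}. Forgetting a puncture maps it onto the $(5,5,5)$ triangle group. That group has finite index subgroups that map onto free groups of any finite rank.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lamp}]
The group $(\Z/2)\wr D_\infty$ is finitely generated and has exponential growth. By Lemma \ref{lem:large}, it is the deck group of a $5$-periodic cover of a finite square-tiled surface. Proposition \ref{prop:dihedral} applies to this cover.
\end{proof}

In the same way, Lemma \ref{lem:large} and Theorem \ref{thm:threshold} show that every finitely generated nilpotent group is the deck group, over a finite square-tiled surface, of a surface satisfying the Veech dichotomy.

\appendix
\section{Relation to the primitive torsion problems}
\label{appendix}

Questions 1 and 2 of \cite{BH} ask whether a group is finite, virtually nilpotent, virtually solvable or finitely presented when its primitive elements have bounded order. Primitivity is taken either in $F_r$ or in the group itself, and the group may be assumed residually finite. Malestein and Putman \cite{MP} gave infinite virtually abelian examples in every rank. A small addition to their construction rules out the other three properties.

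\begin{prop}
For each $r\ge2$, there are an integer $k$ and a residually finite group $\Gamma$ of rank $r$ such that every member of every $r$-element generating set of $\Gamma$ has order dividing $k$, and $\Gamma$ is neither virtually solvable nor finitely presented.
\end{prop}
\begin{proof}
By \cite[\S2.2]{MP}, there are a finite $2$-group $Q$ with $H_1(Q,\Z/2)=(\Z/2)^r$ and a nonzero complex representation $V$ of $Q$ in which no element with nonzero image in $(\Z/2)^r$ fixes a nonzero vector. Choose a surjection $F_r\to Q$, with kernel $M$, and a nonzero class in $H^1(F_r,V)$. Let $K$ be the intersection of $M$ with the kernel of the resulting affine representation. Then $M/K$ is free abelian of positive rank. Put $\Gamma=F_r/K^4$, where $K^4$ is generated by the fourth powers in $K$.

The group $\Gamma$ maps onto $(\Z/2)^r$, so it has rank $r$. Each member $g$ of an $r$-element generating set has nonzero image there, and so has a fixed point in the affine action. Hence $g^{|Q|}\in K/K^4$, and we may take $k=4|Q|$.

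The group $K$ is free of infinite rank. So $K/K^4$ is locally finite \cite{Sanov} but not solvable \cite{Razmyslov}. Its finite quotients are $2$-groups, so it is not virtually solvable either.

For residual finiteness, it suffices to separate a given $w\in K\smallsetminus K^4$, because $F_r/K$ is virtually abelian. Choose a finite quotient $F_r/K'$ of $F_r/K$ that is injective on the vertices of the loop $w$ in the Cayley graph. The fundamental group of the subgraph traced by $w$ is a free factor of both $K$ and $K'$. Hence $w\notin(K')^4$, and $F_r/(K')^4$ is finite by \cite{Sanov}.

Finally, choose a surjection $M\to\Z$ that kills $K$. Since $M$ is free and nonabelian, this lifts to a surjection $M\to(\Z/2)\wr\Z$, which kills $K^4$. The group $M/K^4$ has no nonabelian free subgroup. If it were finitely presented, all its metabelian quotients would be finitely presented \cite{BS}. But $(\Z/2)\wr\Z$ is not. So neither $M/K^4$ nor $\Gamma$ is finitely presented.
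\end{proof}

\end{document}
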